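\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{url}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}

\begin{document}

\title[Integral Hodge conjecture]{Integral Hodge conjecture for moduli spaces of sheaves beyond the very general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C30, 14C25, 14D07, 14D20, 14H40, 14H60}

\begin{abstract}
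We prove the integral Hodge conjecture, in every codimension, for the moduli space of stable rank $2$ bundles with fixed odd degree determinant on a curve of genus $g\ge 13$. The result holds for all curves outside a countable set and a closed subset of codimension at least $g-1$ in $\mc{M}_g$. It also holds for the Jacobian, and for a desingularization of the moduli space of sheaves on every one-nodal curve with such a normalization. With rational coefficients we treat all coprime ranks and degrees, and all powers of the Jacobian, for $g\ge 9$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth, projective, complex variety. We say that $Y$ satisfies the \emph{integral Hodge conjecture} if, for every $k$, each class in $H^{2k}(Y,\mb{Z})$ of type $(k,k)$ is the class of an algebraic cycle. The \emph{Hodge conjecture} is the same statement with rational coefficients. The integral statement can fail even for abelian varieties. Engel, de Gaay Fortman and Schreieder \cite{EGFS} showed that it fails for the very general principally polarized abelian variety of dimension at least $4$.

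Let $C$ be a smooth, projective curve of genus $g$ with Jacobian $J(C)$. Denote by $M_C(r,L)$ the moduli space of stable bundles of rank $r$ and determinant $L$, where $\deg L$ is prime to $r$. Balaji, King and Newstead \cite{BKN} proved the Hodge conjecture for $M_C(2,L)$ when $C$ is very general; see \cite{Ara} for higher rank. Dan and Kaur \cite{DK} proved it for a desingularization of the moduli space $U_X(2,\mc{L})$ of rank $2$ semi-stable sheaves with odd degree determinant on a very general irreducible curve $X$ with one node.

In these results, \emph{very general} excludes a countable union of proper subvarieties of the moduli space of curves. The proofs need the Jacobian to have no unexpected Hodge classes, and the curves for which this fails are dense, even in the Euclidean topology \cite{CP}. So the results do not apply to the generic point of a given one-parameter family, however small a Zariski open set it meets. For arbitrary curves, the rational conjecture for $J(C)$ is known when $g\le 5$ by work of Markman \cite{Mar}, and the integral conjecture is known for one-cycles \cite{BdGF}. A proof of the rational conjecture for abelian varieties with complex multiplication has recently been announced \cite{OAI}.

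In this article we replace the countable union of subvarieties by a single closed set of large codimension and countably many points. In rank $2$ we also pass to integral coefficients. Call $C$ \emph{transcendental} if it cannot be defined over $\Qb$. All but countably many curves are transcendental. In \S\ref{sec:general} we construct a Zariski closed subset
\[
\mc{E}_g\subset \mc{M}_g,\qquad \dim \mc{E}_g\le 2g-2,
\]
for which the following two theorems hold.

\begin{thm}\label{thm:A}
Let $g\ge 13$ and let $C$ be a transcendental curve of genus $g$ not lying in $\mc{E}_g$. Then the integral Hodge conjecture holds for:
\begin{enumerate}
\item the Jacobian $J(C)$ and all symmetric powers of $C$;
\item the moduli space $M_C(2,L)$, for every $L$ of odd degree;
\item a desingularization of $U_X(2,\mc{L})$, for every curve $X$ obtained by identifying two distinct points of $C$ and every invertible sheaf $\mc{L}$ on $X$ of odd degree.
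\end{enumerate}
\end{thm}

\begin{thm}\label{thm:B}
Let $g\ge 9$ and let $C$ be a transcendental curve of genus $g$ not lying in $\mc{E}_g$. Then the ring of rational Hodge classes on every power of $J(C)$ is generated by divisors. The Hodge conjecture holds for all powers of $C$, and for $M_C(r,L)$ whenever $r$ is prime to $\deg L$.
\end{thm}

Both theorems are proved in \S\ref{sec:main}. The bound $2g-2$ is close to the limit of what can be shown at present. Improving it by an amount that is unbounded in $g$ would prove the Hodge conjecture for every abelian variety (Proposition \ref{prop:limit}). We do not give equations for $\mc{E}_g$, and we do not treat curves over $\Qb$ (see Remark \ref{rem:final}).

The main obstacle is that no Zariski open set avoids the curves with non-simple Jacobian. These form a dense union of positive dimensional families, and the integral cohomology of such a Jacobian does not split along its isogeny factors.

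We proceed as follows. The geometric Zilber--Pink theorem of Baldi, Klingler and Ullmo \cite{BKU} shows that positive dimensional Hodge loci of excess dimension are not dense. Its relevance to $\mc{M}_g$ is well known; see \cite{Bal} and \cite[\S 1.2]{UY}. We apply it to the components of the closure of these loci. Together with a bound of Ciliberto, van der Geer and Teixidor i Bigas \cite{CGT}, this gives $\mc{E}_g$. We then determine the Hodge groups which survive outside $\mc{E}_g$. For $g\ge 13$, the Jacobian is isogenous to $A\times B$, where $\dim A\le 3$ and $B$ has the full symplectic Hodge group. Next we compute the lattice of integral Hodge classes of such a Jacobian, whatever the degree of the isogeny, and show that it is spanned by cycles. Finally, we connect the Jacobian to the moduli spaces by operations which preserve the integral Hodge conjecture. No degeneration is used, so the position of the node is arbitrary.

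The same description of the Hodge group has an arithmetic consequence (Theorem \ref{thm:tate}).

\begin{thm}\label{thm:C}
Let $C$ be as in Theorem \ref{thm:A}, with $g\ge 20$. Over any finitely generated field of definition, $J(C)$ satisfies the Mumford--Tate conjecture and all its powers satisfy the Tate conjecture.
\end{thm}

{\bf Notation:} Varieties are over $\mb{C}$. We write $\mc{M}_g$ for the moduli space of smooth curves of genus $g\ge 2$, and $C_n$ for the $n$-th symmetric power of $C$. A projective bundle is always the projectivization of a vector bundle.

\section{Preliminaries: Hodge groups and special subvarieties}\label{sec:prelim}

We collect the known results that we need. For background on special subvarieties, see \cite{MO}.

\begin{defi}
Let $T$ be a polarized abelian variety of dimension $g$ and let $V=H^1(T,\mb{Q})$. Let $h$ be the operator equal to $\frac12$ on $V^{1,0}$ and to $-\frac12$ on $V^{0,1}$. The \emph{Hodge group} $\Hg(T)$ is the smallest algebraic $\mb{Q}$-subgroup of $\Sp(V)$ whose complex Lie algebra contains $h$. It is connected and reductive. Its invariants in $H^*(T^n,\mb{Q})$ are the Hodge classes.

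For a complex Lie algebra $\mf{g}$ containing $h$, let $\mf{g}^-$ be the eigenspace of $\mathrm{ad}(h)$ for the eigenvalue $-1$. Thus $\mf{g}^-\subset\mathrm{Hom}(V^{1,0},V^{0,1})$. Taking $\mf{g}=\mathrm{Lie}\Hg(T)_{\mb{C}}$, we set
\[
\delta(T):=\dim\mf{g}^-,\qquad c(T):=\frac{g(g+1)}2-\delta(T).
\]
\end{defi}

If the polarization is principal, then $c(T)$ is the codimension of the smallest special subvariety of $\mc{A}_g$ containing $T$. Special subvarieties of $\mc{A}_g$ are defined over $\Qb$. The same holds after adding a level structure.

\begin{defi}\label{def:atyp}
Let $S$ be a smooth, connected, quasi-projective variety and let $\Phi:S\to\mc{A}_g[3]$ be a quasi-finite morphism to the moduli space with level $3$ structure. Assume that the Hodge group at a very general point of $S$ is $\Sp_{2g}$. A \emph{special subvariety} of $S$ is an irreducible component $Y$ of the inverse image of a special subvariety of $\mc{A}_g[3]$. It has \emph{excess dimension} if
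\[
\dim S-\dim Y<c(\Phi(y))\quad\text{for very general } y\in Y.
\]
\end{defi}

\begin{thm}[Baldi--Klingler--Ullmo]\label{thm:BKU}
In the setting of Definition \ref{def:atyp}, the union of the positive dimensional special subvarieties of excess dimension is not Zariski dense in $S$.
\end{thm}

\begin{proof}
These subvarieties are atypical and of positive period dimension in the sense of \cite{BKU}. By \cite[Theorem 3.1]{BKU}, a component of the closure of the union of all atypical subvarieties of positive period dimension is either itself atypical, or has a generic adjoint Mumford--Tate group which is a non-trivial product. Neither alternative holds for $S$ itself.
\end{proof}

\begin{thm}[{\cite{CGT}; see also \cite[\S 4.13]{MO}}]\label{thm:CGT}
Let $Z\subset\mc{M}_g$ be an irreducible subvariety with $\dim Z>2g-2$. Then $\End J(C)=\mb{Z}$ for a very general $C\in Z$.
\end{thm}

\begin{thm}\label{thm:small}
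Let $A$ be an abelian variety of dimension at most $3$.
\begin{enumerate}
\item The rational Hodge classes on every power of $A$ are generated by divisors \cite[Theorem 0.1]{MZ}.
\item $A$ satisfies the integral Hodge conjecture \cite{Gra}, \cite{Tot}.
\end{enumerate}
\end{thm}

We also use the classification of Satake and Deligne \cite[\S 1.3]{Del1}.

\begin{thm}\label{thm:satake}
Let $\mf{s}$ be a complex simple Lie algebra with an irreducible representation $W$. Suppose that $h\in\mf{s}$ is semi-simple and has exactly two eigenvalues on $W$, differing by $1$. Then, up to isomorphism, $(\mf{s},W)$ is one of the following:
\begin{enumerate}
\item a classical Lie algebra with its standard representation;
\item $\mf{sl}_{l+1}$ with $\bigwedge^k\mb{C}^{l+1}$, where $1<k<l$, and then $\dim\mf{s}^-=l$;
\item $\mf{so}_m$ with a spin or half-spin representation, where $m=7$ or $m\ge 9$, and then $\dim \mf{s}^-=m-2$.
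\end{enumerate}
\end{thm}

Finally, we record how the integral Hodge conjecture passes between varieties.

\begin{lem}\label{lem:ops}
Let $Y$ and $Y'$ be smooth, projective varieties.
\begin{enumerate}
\item Suppose that the identity of $H^*(Y,\mb{Z})$ factors through $H^*(Y',\mb{Z})$ by integral algebraic correspondences. If $Y'$ satisfies the integral Hodge conjecture, so does $Y$.
\item A projective bundle over $Y$ satisfies it if and only if $Y$ does.
\item If $Y$ and a smooth subvariety $Z\subset Y$ satisfy it, so does the blow-up of $Y$ along $Z$. If this blow-up satisfies it, so does $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Correspondences preserve both integral Hodge classes and classes of cycles, which gives (1). The other parts follow from the projective bundle formula and the blow-up formula, whose isomorphisms are given by integral correspondences.
\end{proof}

\section{Hodge groups of general Jacobians}\label{sec:general}

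In this section we describe the abelian varieties $T$ with $c(T)\le 3g-4$. We then show that this inequality holds for transcendental Jacobians outside a small closed set.

\subsection{Irreducible constituents}

\begin{lem}\label{lem:irr}
Let $T$ be a polarized abelian variety. Let $W\subset H^1(T,\mb{R})$ be an irreducible $\Hg(T)_{\mb{R}}$-submodule of dimension $2u$. Let $\mf{g}$ be the image of $\mathrm{Lie}\Hg(T)_{\mb{C}}$ in $\mf{sp}(W_{\mb{C}})$, and assume that $\mf{g}\ne\mf{sp}(W_{\mb{C}})$.
\begin{enumerate}
\item If $u\ge 4$, then $\dim\mf{g}^-\le u^2/4$.
\item If $\End T=\mb{Z}$, so that $W=H^1(T,\mb{R})$, then $\delta(T)\le u$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $W$ is a real sub-Hodge structure, the polarization is non-degenerate on it. We distinguish three cases.

Suppose first that $W_{\mb{C}}$ is reducible. This does not occur in (2). The commutant of $W$ is $\mb{C}$ or the algebra of quaternions, and adjunction is a positive involution on it. So it contains a skew-adjoint element of square $-1$. The eigenspaces of this element are dual isotropic submodules $U$ and $\overline U$ of dimension $u$. Hence $\mf{g}$ embeds in $\mf{gl}(U)$, and
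\[
\dim\mf{g}^-\le \dim U^{1,0}\cdot\dim U^{0,1}\le u^2/4.
\]

Otherwise $W_{\mb{C}}$ is irreducible. The centre of $\mf{g}$ then consists of scalars in $\mf{sp}(W_{\mb{C}})$, so it is zero. Write $\mf{g}=\mf{s}_1\oplus\dots\oplus\mf{s}_n$ with $\mf{s}_j$ simple, and correspondingly $W_{\mb{C}}=W_1\otimes\dots\otimes W_n$. As $h$ has only two eigenvalues, it lies in a single factor, say $\mf{s}_1$. Thus $\mf{g}^-=\mf{s}_1^-$.

Suppose that $n\ge 2$. Then $\dim W_1\le u$ and $\dim\mf{g}^-\le(\dim W_1)^2/4$, which gives (1). In the situation of (2), the sum of the Galois conjugates of $\mf{s}_1$ is the Lie algebra of a $\mb{Q}$-subgroup, and it contains $h$. By minimality it equals $\mf{g}$. So all the $W_j$ have the same dimension. Therefore $(\dim W_1)^2\le 2u$ and $\delta(T)\le u/2$.

Suppose finally that $n=1$, and apply Theorem \ref{thm:satake}. The representation is symplectic and $\mf{g}\neq\mf{sp}(W_{\mb{C}})$. This excludes the standard representations, and also the spin representation of $\mf{so}_7$, which is orthogonal. For the exterior powers we have $l\ge3$ and $2u\ge l(l+1)/2\ge 2l$. For the spin representations with $m\ge 9$ we have $2u=2^{\lfloor (m-1)/2\rfloor}\ge 2(m-2)$. In both cases $\dim\mf{g}^-\le u$. This gives (2), and also (1), because $u\le u^2/4$ for $u\ge 4$.
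\end{proof}

\subsection{Special subvarieties of small codimension}

\begin{prop}\label{prop:class}
Let $T$ be a polarized abelian variety of dimension $g$ with $c(T)\le 3g-4$.
\begin{enumerate}
\item If $g\ge 9$, the rational Hodge classes on every power of $T$ are generated by divisors.
\item If $g\ge 13$, then $T$ is isogenous to $A\times B$ with $0\le\dim A\le 3$ and
\[
\Hg(T)=\Hg(A)\times\Sp(H^1(B,\mb{Q})).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Assume $g\ge 9$ and put $\mf{g}=\mathrm{Lie}\Hg(T)_{\mb{C}}$. Write $H^1(T,\mb{R})$ as an orthogonal sum of irreducible submodules $V_i$ of dimension $2u_i$. Let $\mf{g}_i$ be the image of $\mf{g}$ in $\mf{sp}(V_{i,\mb{C}})$. Since $\mf{g}^-\subset\bigoplus\mf{g}_i^-$, we have
\begin{equation}\label{eq:codim}
3g-4\ \ge\ c(T)\ \ge\ \sum_{i<j}u_iu_j+\sum_i\Big(\frac{u_i(u_i+1)}2-\dim\mf{g}_i^-\Big).
\end{equation}
Each term on the right is non-negative.

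\emph{Step 1: if $u_i\ge 4$, then $\mf{g}_i=\mf{sp}(V_{i,\mb{C}})$.} Otherwise Lemma \ref{lem:irr} and \eqref{eq:codim} give $3g-4\ge\varphi(u_i)$, where
\[
\varphi(u)=u(g-u)+\frac{u(u+2)}4 .
\]
The function $\varphi$ is concave. Its values $\varphi(4)=4g-10$ and $\varphi(g)=g(g+2)/4$ both exceed $3g-4$ for $g\ge 9$. This is a contradiction.

\emph{Step 2: the small constituents.} Let $a$ be the sum of those $u_i$ which are at most $3$. Suppose that $a\ge 4$. Then some of these $u_i$ add up to a number $t\in\{4,5,6\}$. The sum of their pairwise products is at least $3$, $6$ or $9$, respectively. By \eqref{eq:codim}, $c(T)$ is then at least $4g-13$, $5g-19$ or $6g-27$, respectively.

This is possible only if $g=9$, the $u_i$ are $5,3,1$, and $\mf{g}^-=\bigoplus\mf{sp}(V_{i,\mb{C}})^-$. In that case $\mf{g}^-$ and its complex conjugate generate $\bigoplus\mf{sp}(V_{i,\mb{C}})$, which therefore equals $\mf{g}$. Part (1) then follows from the first fundamental theorem of invariant theory for the symplectic group. So we may assume that $a\le 3$.

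\emph{Step 3: splitting off the small constituents.} By Step 1, the sum of the $V_{i,\mb{C}}$ with $u_i\ge4$ is the sum of all irreducible $\mf{g}$-submodules of dimension at least $8$. It is stable under $\mathrm{Aut}(\mb{C})$, hence defined over $\mb{Q}$. So $T$ is isogenous to $A\times B$, where $\dim A=a$ and $H^1(B,\mb{R})=\bigoplus_{u_i\ge4}V_i$.

For $u_i\ge 4$, exactly one simple ideal of $\mf{g}$ acts non-trivially on $V_{i,\mb{C}}$, and the centre acts trivially. This ideal is a symplectic algebra acting in its standard representation. It has no non-trivial representation of dimension less than $8$, so it kills $H^1(A,\mb{C})$. Hence
\[
\mf{g}=\mathrm{Lie}\Hg(A)_{\mb{C}}\oplus\bigoplus_k\mf{sp}(W_k),
\]
and $H^1(B,\mb{C})$ is a sum of copies of the $W_k$. The algebra of $\mf{g}$-invariants in $H^*(T^n,\mb{C})$ is the tensor product of the algebras of invariants of these summands. Each of them is generated in degree $2$, by Theorem \ref{thm:small}(1) and the first fundamental theorem. With the Lefschetz $(1,1)$-theorem, this proves (1).

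Now let $g\ge 13$. If two of the $u_i$ were at least $4$, then \eqref{eq:codim} would give $3g-4\ge 4(g-4)$, which is false. So $H^1(B,\mb{R})$ is a single $V_i$. This proves (2).
\end{proof}

\subsection{The exceptional set}

\begin{defi}
Let $\mc{E}_g\subset\mc{M}_g$ be the Zariski closure of the set of transcendental curves $C$ with $c(J(C))\ge 3g-3$.
\end{defi}

By definition, Proposition \ref{prop:class} applies to the Jacobian of every transcendental curve outside $\mc{E}_g$.

\begin{thm}\label{thm:E}
We have $\dim\mc{E}_g\le 2g-2$.
\end{thm}

\begin{proof}
We work on the finite cover $\mc{M}_g[3]$. The Torelli morphism $\Phi:\mc{M}_g[3]\to\mc{A}_g[3]$ is quasi-finite and defined over $\Qb$. Write $c(x)$ for $c(\Phi(x))$. Let $\Sigma$ be the set of points $x$ which are not defined over $\Qb$ and satisfy $c(x)\ge 3g-3$.

For $x\in\Sigma$, let $S_x$ be the smallest special subvariety containing $\Phi(x)$. Let $Y_x$ be an irreducible component of $\Phi^{-1}(S_x)$ through $x$. It is defined over $\Qb$ and $x$ is not, so $\dim Y_x\ge1$. Every $y\in Y_x$ satisfies $c(y)\ge c(x)$, with equality for very general $y$. The points of $Y_x$ not defined over $\Qb$ are dense in $Y_x$. Hence $Y_x\subset\overline\Sigma$.

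Suppose that $\overline\Sigma$ has an irreducible component $Z$ with $\dim Z\ge 2g-1$. Let $J$ be the Jacobian at a very general point of $Z$. By Theorem \ref{thm:CGT}, $\End J=\mb{Z}$. The smallest special subvariety containing $J$ contains $\Phi(Z)$, so $\delta(J)\ge\dim Z>g$. By Lemma \ref{lem:irr}(2), $\Hg(J)=\Sp_{2g}$.

Let $S\subset Z$ be a smooth, dense, open subset which meets no other component of $\overline\Sigma$. For $x\in\Sigma\cap S$ we have $Y_x\subset Z$. So $Y_x\cap S$ is a positive dimensional special subvariety of $S$. It has excess dimension, because
\[
\dim S-\dim Y_x\le 3g-4<c(x).
\]
These subvarieties cover $\Sigma\cap S$, which is dense in $S$. This contradicts Theorem \ref{thm:BKU}.
\end{proof}

\section{Integral Hodge classes on Jacobians and symmetric powers}\label{sec:integral}

\subsection{The lattice of Hodge classes}
Let $(J,\theta)$ be a principally polarized abelian variety of dimension $g$. Let $B\subset J$ be an abelian subvariety, with quotient $q:J\to A=J/B$ of dimension $a$. Assume that
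\begin{equation}\label{eq:hyp}
\Hg(J)=\Hg(A)\times\Sp(H^1(B,\mb{Q})).
\end{equation}
Put $H=H^1(J,\mb{Z})$, with the unimodular alternating form given by $\theta$. Since $q$ has connected kernel, $H_A:=q^*H^1(A,\mb{Z})$ is a saturated sublattice of $H$. The restriction of the form to $H_A$ can have arbitrarily large discriminant.

\begin{lem}\label{lem:lattice}
Let $0\le k\le g-2a$. Every Hodge class $z\in H^{2k}(J,\mb{Z})$ can be written as
\begin{equation}\label{eq:expand}
z=\sum_{b=0}^k q^*\alpha_b\cdot\frac{\theta^b}{b!},
\end{equation}
where $\alpha_b\in H^{2k-2b}(A,\mb{Z})$ is an integral Hodge class.
\end{lem}

\begin{proof}
Over $\mb{Q}$, the space $H$ is the orthogonal sum of $H_A$ and its complement. Accordingly $\theta=\theta_A+\theta_B$, where $\theta_A$ is the pull-back of a rational Hodge class on $A$. By \eqref{eq:hyp}, the rational Hodge classes on $J$ are the polynomials in $\theta_B$ whose coefficients are pull-backs of Hodge classes on $A$. Substituting $\theta_B=\theta-\theta_A$, we obtain \eqref{eq:expand} with rational Hodge classes $\alpha_b$. We must show that they are integral.

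A sublattice of rank at most $n$ in $H$, where $n\le g$, lies in a unimodular sublattice of rank $2n$. Indeed, a non-zero vector of the sublattice is a multiple of a primitive vector $e$. Choose $f$ with $\langle e,f\rangle=1$. The projection of the sublattice to $\{e,f\}^\perp$ has rank at most $n-1$, and we conclude by induction. Applying this to $H_A$, we obtain an orthogonal decomposition over $\mb{Z}$:
\[
H=H'\oplus H'',\qquad H_A\subset H',\qquad \operatorname{rank}H''=2(g-2a).
\]
It need not be a decomposition of Hodge structures. Write $\theta=\theta'+\theta''$ accordingly.

Let $b$ be the largest index with $\alpha_b\neq0$. The component of $z$ in $\bigwedge^{2k-2b}H'\otimes\bigwedge^{2b}H''$ is
\[
q^*\alpha_b\otimes(\theta'')^b/b!,
\]
and it is integral. In a symplectic basis of $H''$, the coefficients of $(\theta'')^b/b!$ are $0$ or $\pm1$. They are not all zero, because $b\le g-2a$. So $q^*\alpha_b$ is integral. As $H_A$ is saturated, $\alpha_b$ is integral. We subtract the integral class $q^*\alpha_b\cdot\theta^b/b!$ from $z$ and repeat the argument.
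\end{proof}

For large $k$ we use the duality between cup product and Pontryagin product. This is the cohomological Fourier transform, which is applied to one-cycles in \cite{BdGF}.

\begin{prop}\label{prop:jac}
Suppose that $J=J(C)$ satisfies \eqref{eq:hyp}, with $a\le3$ and $g\ge 4a$. Then $J$ satisfies the integral Hodge conjecture.
\end{prop}

\begin{proof}
Let $W_b\subset J$ be the image of $C_b$ under an Abel--Jacobi map. By Poincar\'e's formula, $\theta^b/b!=[W_{g-b}]$. So Lemma \ref{lem:lattice} and Theorem \ref{thm:small}(2) prove the conjecture in codimension $k\le g-2a$.

Let $k>g-2a$ and put $j=g-k$. Then $j<2a\le g-2a$. By Poincar\'e duality, we must treat the Hodge classes in $H_{2j}(J,\mb{Z})$. The principal polarization gives an isomorphism $\lambda:H^1(J,\mb{Z})\to H_1(J,\mb{Z})$ of Hodge structures, up to a Tate twist. Its exterior powers form a ring isomorphism
\[
\lambda:\big(H^*(J,\mb{Z}),\cup\big)\xrightarrow{\ \sim\ }\big(H_*(J,\mb{Z}),\star\big),
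\]
where $\star$ is the Pontryagin product. It identifies the Hodge classes on the two sides.

We have $\lambda(\theta)=\pm[W_1]$. The sum map $C^b\to W_b$ has degree $b!$ for $b\le g$, so $\lambda(\theta^b/b!)=\pm[W_b]$. Further, $\lambda(H_A)$ is a saturated sub-Hodge structure of $H_1(J,\mb{Z})$. So it is the first homology of an abelian subvariety $\iota:A'\hookrightarrow J$ of dimension $a$. Applying $\lambda$ to Lemma \ref{lem:lattice}, we find that every Hodge class in $H_{2j}(J,\mb{Z})$ has the form
\[
\sum_b\iota_*\beta_b\star[W_b],
\]
with $\beta_b$ an integral Hodge class on $A'$. The $\beta_b$ are algebraic by Theorem \ref{thm:small}(2). A Pontryagin product of classes of cycles is the class of a cycle, so we are done.
\end{proof}

\subsection{Symmetric powers}
The correspondences in the next proof are due to Collino \cite{Col}.

\begin{lem}\label{lem:sym}
If $J(C)$ satisfies the integral Hodge conjecture, then so does $C_n$ for every $n\geq 0$.
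\end{lem}

\begin{proof}
For $n\ge 2g-1$, $C_n$ is a projective bundle over $J(C)$. By Lemma \ref{lem:ops} and descending induction, it suffices to show that the identity of $H_*(C_n,\mb{Z})$ factors through $H_*(C_{n+1},\mb{Z})$ by correspondences.

Fix $x_0\in C$. For every $m$, let $i:C_m\to C_{m+1}$ be the map $D\mapsto D+x_0$. Let $s_k$ be the correspondence $\{(D,D'):D'\le D\}$ from $C_m$ to $C_{m-k}$, with $s_k=0$ if $k>m$. It is finite and flat over $C_m$. For $1\le k\le n+1$ we have
\[
s_k\circ i=i\circ s_k+s_{k-1}
\]
as correspondences from $C_n$ to $C_{n+1-k}$. Indeed, all components of both sides dominate $C_n$, so it suffices to compare them over a general divisor $D$. There the identity says that a subdivisor of $D+x_0$ either contains $x_0$ or does not. Summing with signs gives
\[
\Big(\sum_{k=1}^{n+1}(-1)^{k-1}\,i^{k-1}\circ s_k\Big)\circ i=s_0=\mathrm{id}.\qedhere
\]
\end{proof}

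\section{A desingularization of the moduli space over a nodal curve}\label{sec:nodal}

We now give a desingularization whose integral cohomology is easy to control. It is built from Bhosle's generalized parabolic bundles \cite{Bho}. The blow-up that we use is the first half of the flip studied by Gieseker \cite{Gie} and Thaddeus \cite{Tha1}. We include a proof because we need to know its centre exactly.

\subsection{Notation}
Let $X$ be obtained from a smooth curve $C$ of genus $g\ge2$ by identifying distinct points $p$ and $p'$. Let $\nu:C\to X$ be the normalization and let $\mc{L}$ be an invertible sheaf on $X$ of odd degree. After twisting, we may assume that $\deg\mc{L}=1$. Put $L=\nu^*\mc{L}$, so that the fibres $L_p$ and $L_{p'}$ are identified.

We regard $U_X(2,\mc{L})$ as a variety. It is the closure of the locus of vector bundles with determinant $\mc{L}$ in the moduli space of stable torsion-free sheaves of rank $2$ and degree $1$ on $X$ (see \cite{Bho}, \cite{Sun}).

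Consider pairs $(E,F)$, where $E$ is a bundle of rank $2$ and degree $1$ on $C$, and $F\subset E_p\oplus E_{p'}$ is a two-dimensional subspace. Such a pair defines the torsion-free sheaf
\[
E_F:=\ker\big(\nu_*E\to(E_p\oplus E_{p'})/F\big),\qquad \chi(E_F)=1-2g.
\]
Families of pairs give flat families of sheaves. For a line subbundle $N\subset E$, put $m(N)=\dim F\cap(N_p\oplus N_{p'})$. The saturated rank one subsheaves of $E_F$ are the sheaves $\nu_*N\cap E_F$, and
\[
\chi(\nu_*N\cap E_F)=\deg N+m(N)-1-g.
\]
Hence $E_F$ is stable if and only if
\begin{equation}\label{eq:stab}
\deg N+m(N)\le1\quad\text{for all line subbundles }N\subset E.
\end{equation}

\subsection{The construction}
Let $\mc{V}$ be a universal bundle on $C\times M$, where $M=M_C(2,L)$. The identification $L_p=L_{p'}$ identifies $\det\mc{V}_p$ with $\det\mc{V}_{p'}$. So $\mc{W}=\mc{V}_p\oplus\mc{V}_{p'}$ carries the non-degenerate alternating form $\det_p-\det_{p'}$, with values in a line bundle. Let $P\to M$ be the bundle of Lagrangian planes in $\mc{W}$, with tautological subbundle $\mc{F}$. The variety $P$ is smooth and projective.

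If $E$ is stable, then \eqref{eq:stab} fails exactly when $F=N_p\oplus N_{p'}$ for a line subbundle $N$ of degree $0$. Let $Z$ be the scheme parametrizing pairs $N\subset E$, with $E\in M$ and $N$ a line subbundle of degree $0$. An extension
\[
0\to N\to E\to Q\to0,\qquad Q=L\otimes N^{-1},
\]
is stable if and only if it is non-split. Since $N^2\otimes L^{-1}$ has degree $-1$, it follows that $Z$ is a projective bundle over $\Pic^0(C)$, with fibres $\mb{P}H^1(N^2\otimes L^{-1})$.

Sending $N\subset E$ to $(E,N_p\oplus N_{p'})$ defines a morphism $Z\to P$. Suppose that two families of subbundles $N$ and $N'$ have the same image. Then $N'\to E/N$ is a section of a line bundle of relative degree $1$ which vanishes along $p$ and $p'$. So it is zero, and $N'=N$. Thus $Z\to P$ is a proper monomorphism, hence a closed immersion.

\begin{prop}\label{prop:nodal}
Let $\widehat P$ be the blow-up of $P$ along $Z$. There is a birational morphism $\widehat P\to U_X(2,\mc{L})$.
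\end{prop}

\begin{proof}
Let $D$ be the exceptional divisor, and pull $\mc{V}$ and $\mc{F}$ back to $\widehat P$. On $C\times D$ we have the universal quotient line bundle $\mc{Q}$. Put $\mc{V}'=\ker(\mc{V}\to\mc{Q})$, a vector bundle on $C\times\widehat P$. The subbundle $\mc{F}$ maps to zero in $\mc{Q}_p\oplus\mc{Q}_{p'}$, so it is also a subbundle of $\mc{V}'_p\oplus\mc{V}'_{p'}$. We claim that every pair in the family $(\mc{V}',\mc{F})$ satisfies \eqref{eq:stab}. This is clear outside $D$.

Let $y\in D$ lie over $N\subset E$, and let $(E',F)$ be the pair at $y$. There is an exact sequence
\[
0\to Q\to E'\to N\to0,
\]
under which $F$ maps isomorphically onto $N_p\oplus N_{p'}$. So $\deg Q+m(Q)=1$. Any other line subbundle $N'\subset E'$ maps non-trivially to $N$, so $\deg N'\le0$. If $N'$ violates \eqref{eq:stab}, then $N'\to N$ is an isomorphism and $F=N'_p\oplus N'_{p'}$.

Suppose that this happens. Choose a tangent vector $\operatorname{Spec}\mb{C}[\epsilon]\to\widehat P$ at $y$, transverse to $D$. Let $(E_\epsilon,F_\epsilon)$ be the pull-back of $(\mc{V},\mc{F})$. Then
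\[
E'=\ker(E_\epsilon\to Q)/\epsilon N .
\]
Let $N_\epsilon\subset E_\epsilon$ be the inverse image of $N'$. It maps onto $N\subset E$ with kernel $\epsilon N$, so it is a line subbundle deforming $N$. Moreover $F_\epsilon\subset N_{\epsilon,p}\oplus N_{\epsilon,p'}$, and equality holds because both are subbundles of rank $2$. So the image of our tangent vector in $P$ is tangent to $Z$. This is impossible for a vector transverse to $D$, and the claim follows.

We obtain a morphism from $\widehat P$ to the moduli space of stable sheaves on $X$. On a dense open subset of $P\setminus Z$, the plane $F$ is the graph of an isomorphism $E_p\to E_{p'}$ of determinant $1$. This subset maps bijectively onto the set of bundles on $X$ with determinant $\mc{L}$ whose pull-back to $C$ is stable. The stack of rank $2$ bundles on $C$ with determinant $L$ is irreducible, and so is $\mathrm{SL}_2$. Hence these bundles are dense among all bundles with determinant $\mc{L}$. So $\widehat P$ maps birationally onto $U_X(2,\mc{L})$.
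\end{proof}

\section{Main Results}\label{sec:main}

\begin{prop}\label{prop:transfer}
Let $C$ be a curve of genus $g\ge2$ whose Jacobian satisfies the integral Hodge conjecture. Then so do $M_C(2,L)$, for $L$ of odd degree, and the variety $\widehat P$ of Proposition \ref{prop:nodal}.
\end{prop}

\begin{proof}
After twisting $L$, we may assume that $\deg L=2w+1>4g-4$. Thaddeus \cite[\S 3]{Tha2} constructs smooth, projective moduli spaces of pairs $M_0,\dots,M_w$ with the following properties:
\begin{itemize}
\item $M_0$ is a projective space, and $M_1$ is its blow-up along $C$;
\item for $2\le i\le w$, the blow-up of $M_{i-1}$ along a projective bundle over $C_i$ is isomorphic to the blow-up of $M_i$ along a projective bundle over $C_i$;
\item $M_w$ is a projective bundle over $M_C(2,L)$, with fibres $\mb{P}H^0(E)$.
\end{itemize}
By Lemmas \ref{lem:ops} and \ref{lem:sym} and induction on $i$, every $M_i$ satisfies the integral Hodge conjecture. Hence so does $M_C(2,L)$.

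We now use the notation of \S\ref{sec:nodal}. The projective bundle $\mb{P}(\mc{F})$ over $P$ parametrizes flags $\ell\subset F$ in $\mc{W}$, with $\ell$ a line and $F$ Lagrangian. It is also the projective bundle $\mb{P}(\ell^\perp/\ell)$ over $\mb{P}(\mc{W})$. By Lemma \ref{lem:ops}(2), the conjecture passes from $M$ to $\mb{P}(\mc{F})$, and then to $P$. It holds for $Z$, which is a projective bundle over $J(C)$. By Lemma \ref{lem:ops}(3) it holds for $\widehat P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By the definition of $\mc{E}_g$, we have $c(J(C))\le 3g-4$. By Proposition \ref{prop:class}(2), $J(C)$ has an abelian subvariety $B$ satisfying \eqref{eq:hyp} with $a\le3$. Since $g\ge13>4a$, Proposition \ref{prop:jac} and Lemma \ref{lem:sym} give (1). Parts (2) and (3) follow from Propositions \ref{prop:nodal} and \ref{prop:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
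The first assertion is Proposition \ref{prop:class}(1). The rest is a standard deduction, as in \cite{Ara}. Polarizable rational Hodge structures are semi-simple, so the Hodge conjecture descends along any surjection of rational cohomology groups induced by correspondences. The restriction $H^*(J(C)^n,\mb{Q})\to H^*(C^n,\mb{Q})$ is such a surjection.

By \cite{AB}, the ring $H^*(M_C(r,L),\mb{Q})$ is generated by the K\"unneth components of the Chern classes of a universal bundle. A product of $n$ such components lies in the image of $H^*(C^n,\mb{Q})$ under the correspondence given by a product of $n$ Chern classes on $C^n\times M_C(r,L)$. Finitely many of these images span the cohomology, and the theorem follows.
\end{proof}

We next prove Theorem \ref{thm:C}.

\begin{thm}\label{thm:tate}
Let $g\ge20$ and let $C$ be a transcendental curve not lying in $\mc{E}_g$, defined over a finitely generated field $K\subset\mb{C}$. For a prime $\ell$, let $G_\ell$ be the identity component of the Zariski closure of the image of $\mathrm{Gal}(\overline K/K)$ acting on $H^1(C,\mb{Q}_\ell)$. Then $G_\ell=\MT(J(C))_{\mb{Q}_\ell}$, where $\MT$ denotes the Mumford--Tate group. Consequently all powers of $J(C)$ satisfy the Tate conjecture.
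\end{thm}

\begin{proof}
Take $A$ and $B$ as in Proposition \ref{prop:class}(2). The group $G_\ell$ is unchanged by finitely generated extensions of $K$. Let $S$ be a smooth, connected $\Qb$-variety which is finite over a dense open subset of the $\Qb$-closure of $[C]$ in $\mc{M}_g$, and over which $C$ and $B$ spread out. Then $\dim S\ge1$. Since special subvarieties are defined over $\Qb$, the curve $C$ is Hodge generic in this family.

Let $\Gamma$ be the connected algebraic monodromy group of the family. Then $\Gamma_{\mb{Q}_\ell}\subset G_\ell$, and $\Gamma$ is normal in $\Hg(J(C))$ by \cite{And}. So either $\Gamma$ contains the factor $\Sp(H^1(B,\mb{Q}))$, or it acts trivially on $H^1(B,\mb{Q})$. In the second case, restricting to a curve in a finite cover of $S$ gives a non-isotrivial fibred surface of genus $g$ and relative irregularity at least $g-3$. Xiao \cite[Corollary 3]{Xia} bounds the relative irregularity of such a surface by $(5g+1)/6$, which is less than $g-3$ for $g\ge20$. Hence $G_\ell$ contains the symplectic factor.

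By \cite{Del2}, $G_\ell\subset\MT(J(C))_{\mb{Q}_\ell}$. The quotient of $\MT(J(C))$ by the symplectic factor is $\MT(A)$ if $A\ne0$, and $\mb{G}_m$ if $A=0$. The group $G_\ell$ maps onto this quotient. In the first case this is the Mumford--Tate conjecture in dimension at most $3$, which is known (see \cite{Lom}, \cite{Moo}). In the second case it holds because the cyclotomic character has infinite image. This proves the equality. Tate classes on powers of $J(C)$ are therefore $\mb{Q}_\ell$-linear combinations of Hodge classes, and Theorem \ref{thm:B} applies.
\end{proof}

Finally, we show that the bound on $\dim\mc{E}_g$ cannot be improved substantially without settling the general case.

\begin{prop}\label{prop:limit}
Let $\psi:\mb{N}\to\mb{N}$ be unbounded. Suppose that, for all large $g$, the Hodge conjecture holds for the Jacobian of every transcendental curve outside a closed subset of $\mc{M}_g$ of dimension at most $2g-\psi(g)$. Then it holds for every complex abelian variety.
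\end{prop}

\begin{proof}
An abelian variety $A$ is an isogeny factor of the Jacobian of some curve $C'$ of genus $g'\ge2$. For $g\ge2g'$, the double covers of $C'$ of genus $g$ have $2g-4g'+2$ branch points. Curves of genus at least $2$ have finitely many automorphisms, so these covers form a family of dimension $2g-4g'+2$ in $\mc{M}_g$. Choose a large $g$ with $\psi(g)>4g'-2$. Then some transcendental member $C$ of this family lies outside the given closed subset. The Hodge conjecture for $J(C)$ implies it for the isogeny factor $A$.
\end{proof}

\begin{rem}\label{rem:final}
Transcendence is used in Theorem \ref{thm:E} only to ensure that $Y_x$ is not a point. The Zilber--Pink conjecture \cite{BKU} predicts that the curves with $c(J(C))>3g-3$ are not dense in $\mc{M}_g$, including those defined over $\Qb$. We have nothing to add about such isolated points. The bound $g\ge9$ in Proposition \ref{prop:class} is sharp: the general abelian eightfold of Weil type has $c=36-16=20=3\cdot 8-4$, and its Hodge classes are not generated by divisors.
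\end{rem}

\end{document}
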